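\documentclass{amsart}
\usepackage{amssymb}

\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\I{\mathcal I}
\def\i{\underline i}
\def\j{\underline j}
\def\k{\underline k}
\def\p{\mathfrak{p}}
\def\cP{\mathcal P}
\def\bp{{\bf p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title[A short proof for the $\cP$-Dirichlet prior]{A short proof of the characterization of the $\cP$-Dirichlet prior for discrete DAG models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massam and Weso\l owski proved that a prior on the cell probabilities of a discrete graphical model is $\cP$-Dirichlet as soon as local and global parameter independence hold for a separating family $\cP$ of moral directed acyclic graphs. We give a short, self-contained proof of this theorem. It rests on a single quantity: the posterior mean of the product of two cell probabilities, divided by the product of their posterior means. Computing this quotient along two graphs shows that each vector of conditional probabilities is updated like a P\'olya urn.

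As in the original theorem, no density is assumed. The argument treats one vertex at a time and needs neither morality nor decomposability.
\end{abstract}

\maketitle

\section{Introduction}
Bayesian analysis of contingency tables relies heavily on priors built from Dirichlet distributions. Let ${\bf X}=(X_v,\,v\in V)$ be a discrete random vector whose distribution factorizes along a directed acyclic graph (DAG), and let $\p_v$ be the set of parents of $v$. The parameters of the model are the probability vectors
\begin{equation}\label{rows}
\big(\P_{\bp}(X_v=l\,|\,{\bf X}_{\p_v}=\k),\;l\in\I_v\big),\qquad \k\in\I_{\p_v},\quad v\in V,
\end{equation}
which we call the {\em rows} of the DAG. It is customary to make two assumptions on the prior: the rows are independent (local and global independence), and each of them is Dirichlet.

Geiger and Heckerman (1997) discovered that the first assumption implies the second when it is imposed on two suitable complete DAGs and the prior has a positive density. For two variables, Bobecka and Weso\l owski (2009) removed the density assumption by working with moments. Massam and Weso\l owski (2016, Theorem 6.1) then obtained the general result. They consider a family $\cP$ of moral DAGs with a common decomposable skeleton, and call it separating if no vertex has the same parents in all of its members. If the rows of each member of such a family are independent and non-degenerate, then all these rows are Dirichlet, that is, the prior is $\cP$-Dirichlet.

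Their proof, the only one we know in this generality, starts from the factorization of an arbitrary moment along two DAGs. The exponents are shifted in two ways, and the resulting identities are divided by one another. The children of the vertex under study leave unknown functions in this ratio. Two patterns of sparse exponents are then substituted, according to whether the vertex gains or only loses parents. In each case one arrives at a functional equation, whose solution is quoted from Sakowicz and Weso\l owski (2014).

\vspace{2mm}
In this paper we replace these steps by the computation of the quotient
$$
\frac{\E\,[\bp(\i)\bp(\j)]}{\E\,\bp(\i)\;\E\,\bp(\j)}
$$
under a posterior distribution, for two cells $\i,\j$ which differ at the vertex $v$ under study. This choice makes every child of $v$ contribute exactly $1$, because the two cells use different rows of that child. For the data we choose, the other vertices $u\ne v$ contribute a number which depends on the sample size alone. Thus no unknown functions of the individual counts arise, and no cases have to be distinguished. In place of the functional equation we are left with the recursion $\kappa_{n+1}=1/(2-\kappa_n)$.

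Several ingredients come from earlier work. From Massam and Weso\l owski we keep the use of moments, with exponents supported on one line of the table, and the idea of changing a coordinate which is a parent of $v$ in only one of two DAGs. That independence of the rows survives sampling is due to Spiegelhalter and Lauritzen (1990). The quotient above is known in inductive logic as the {\em relevance quotient}. The fact that its invariance leads to P\'olya's urn (our Lemma \ref{urn}) goes back to Costantini (1979); see also Brizzi (1998) and Garibaldi and Scalas (2010, Ch.~5). We prove this fact in full. Our contribution is the observation that parameter independence yields this invariance directly.

\vspace{2mm}
The paper proceeds as follows. Section \ref{prelim} fixes the notation. Section \ref{moments} records two elementary properties of moments and illustrates the method on a two-way table. In Section \ref{char} we state the characterization, check that separation is necessary, and look at complete graphs. Section \ref{concl} concludes. The Appendix, Section \ref{app}, contains the whole proof of the theorem.

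\section{Preliminaries}\label{prelim}
\subsection{Graphs and tables}
Let $V=\{1,\ldots,d\}$, and let $X_v$ take values in a finite set $\I_v$. For $D\subset V$ put $\I_D=\prod_{v\in D}\I_v$. The elements of $\I=\I_V$ are the cells, and $\i_D$ is the restriction of a cell $\i$ to $D$. We identify a DAG on $V$ with its parent function $\p=(\p_v,\,v\in V)$. A vertex $u$ is a child of $v$ if $v\in\p_u$.

\begin{definition}
A family $\cP$ of DAGs on $V$ {\em separates} the vertex $v$ if $\p_v\ne\p'_v$ for some $\p,\p'\in\cP$. It is {\em separating} if it separates every vertex.
\end{definition}

\subsection{Parameter independence and the $\cP$-Dirichlet}
Throughout, $\bp=(\bp(\i),\,\i\in\I)$ is a random vector with strictly positive components which sum to one, and $\P_{\bp}$ is the distribution of ${\bf X}$ that it defines. For a DAG $\p$, a vertex $u$ and a cell $\i$, put
$$
\theta^{\p}_u(\i)=\P_{\bp}(X_u=i_u\,|\,{\bf X}_{\p_u}=\i_{\p_u}).
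$$
This is the entry $i_u$ of the row at $u$ with index $\k=\i_{\p_u}$ in \eqref{rows}. We say that $\bp$ {\em factorizes along} $\p$ if
\begin{equation}\label{fact}
\bp(\i)=\prod_{u\in V}\theta^{\p}_u(\i),\qquad \i\in\I.
\end{equation}

\begin{definition}
{\em Parameter independence} holds with respect to $\cP$ if, for each $\p\in\cP$, the vector $\bp$ factorizes along $\p$ and the rows of $\p$ are mutually independent and non-degenerate (not almost surely constant). If, in addition, every row of every $\p\in\cP$ has a Dirichlet distribution, then $\bp$ is {\em $\cP$-Dirichlet}.
\end{definition}

Non-degeneracy implies $|\I_u|\ge2$ for all $u$. In Massam and Weso\l owski (2016), $\bp$ is Markov with respect to a decomposable graph $G$, and $\cP$ consists of moral DAGs with skeleton $G$ (moral means that any two parents of a vertex are adjacent). Then \eqref{fact} holds automatically for all $\p\in\cP$, see Lauritzen (1996, Ch.~3), and the definitions above coincide with theirs.

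\section{Moments}\label{moments}
\subsection{The Dirichlet distribution}
Let $J$ be a finite set, $\N=\{0,1,\ldots\}$, and let $e_l$, $l\in J$, be the unit vectors. For $x\in\N^J$ write $|x|=\sum_l x_l$ and $\xi^x=\prod_l\xi_l^{x_l}$. A random probability vector $\xi=(\xi_l,\,l\in J)$ is bounded, so its law is determined by its moments. Hence it is Dirichlet with parameter $a\in(0,\infty)^J$ if and only if
\begin{equation}\label{dir}
\E\,\xi^{x+e_l}=\frac{a_l+x_l}{|a|+|x|}\;\E\,\xi^x,\qquad x\in\N^J,\quad l\in J.
\end{equation}

\subsection{Reweighting and the relevance quotient}
All weights and random variables in this subsection take values in $(0,1]$. To {\em reweight by} $L$ is to replace $\E(\cdot)$ by $\E(L\,\cdot)/\E L$. When $L$ is a likelihood, this is the passage to the posterior. We also put
$$
Q(Y,Z)=\frac{\E\,YZ}{\E\,Y\;\E\,Z}.
$$
The next two facts hold because the expectation of a product of independent variables is the product of their expectations.
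\begin{itemize}
\item[(A)] Let $R_1,\ldots,R_N$ be independent random vectors and $L=\prod_h L_h(R_h)$. After reweighting by $L$ they are still independent, and the law of $R_h$ is its original law reweighted by $L_h(R_h)$.
\item[(B)] If $Y$ and $Z$ are independent, then $Q(Y,Z)=1$. If the pairs $(Y_u,Z_u)$ are independent, then $Q(\prod_uY_u,\prod_uZ_u)=\prod_uQ(Y_u,Z_u)$.
\end{itemize}

\begin{example}
Let $d=2$ and assume parameter independence for both $1\to2$ and $2\to1$. Denote the two margins of $\bp$ by $(\bp_{l+})$ and $(\bp_{+s})$. Fix $s\ne t$ in $\I_2$, and let $Q_x$ be the quotient after reweighting by $\prod_l\bp(l,s)^{x_l}$. For $l\ne m$, the cells $(l,s)$ and $(m,t)$ share no row in either DAG except that of the source vertex. By (A) and (B),
$$
Q_x(\bp_{l+},\bp_{m+})=Q_x\big(\bp(l,s),\bp(m,t)\big)=Q_x(\bp_{+s},\bp_{+t}).
$$
The second margin has been reweighted by $\bp_{+s}^{|x|}$, so the right-hand side depends on $(x,l,m)$ only through $|x|$. By Lemma \ref{urn}, the first margin is Dirichlet. The general proof follows the same pattern.
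\end{example}

\section{Characterization by local and global independence}\label{char}
\subsection{The $\cP$-Dirichlet}
\begin{theorem}\label{main}
Let $\cP$ be a family of DAGs on $V$, and assume that parameter independence holds for $\bp$ with respect to $\cP$. If $\cP$ separates $v$, then every row at $v$ of every DAG in $\cP$ has a Dirichlet distribution. In particular, if $\cP$ is separating, then $\bp$ is $\cP$-Dirichlet.
\end{theorem}

For moral DAGs with a common decomposable skeleton, the last sentence is Theorem 6.1 of Massam and Weso\l owski (2016). We prove Theorem \ref{main} in Section \ref{proof}.

Nothing can be said about a vertex $v$ which $\cP$ does not separate. For such a vertex the factor $\theta_v^{\p}(\i)$ in \eqref{fact} is the same for all $\p\in\cP$, and hence so is the product of the other factors. Replace the rows at $v$ by arbitrary non-degenerate positive probability vectors, independent of each other and of $\bp$. The new vector of cell probabilities factorizes along every $\p\in\cP$, with the new rows at $v$ and the old rows elsewhere. So it again satisfies parameter independence.

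\subsection{A special case: the complete graph}
A DAG with a complete skeleton is an ordering of $V$. Here the quotient $Q$ also identifies the hyper parameters. The following consequence is not needed for Theorem \ref{main}.

\begin{corollary}\label{complete}
Let $d\ge2$, and let $\cP$ be a family of orderings of $V$ whose only common initial segments are $\emptyset$ and $V$. If parameter independence holds for $\bp$ with respect to $\cP$, then $\bp$ has a Dirichlet distribution.
\end{corollary}

\begin{proof}
If $v$ were not separated, both $\p_v$ and $\p_v\cup\{v\}$ would be common initial segments, which is impossible for $d\ge2$. So $\bp$ is $\cP$-Dirichlet. Number the vertices according to one ordering $\p\in\cP$, and fix a cell $\i$. Let $a_u$ be the Dirichlet parameter of the entry $\theta^{\p}_u(\i)$, and let $b_u$ be the sum of the parameters in its row. If $u$ is the first coordinate at which $\j$ differs from $\i$, then (B) and \eqref{dir} give
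$$
Q(\bp(\i),\bp(\j))=g_u:=\frac{b_u}{b_u+1}\prod_{w<u}\frac{b_w(a_w+1)}{a_w(b_w+1)}.
$$
In the same way, for any other ordering in $\cP$, the left-hand side depends on $\j$ only through the first differing coordinate in that ordering. Suppose that some ordering in $\cP$ reverses a pair $u<w$. Comparing a cell which differs from $\i$ exactly at $u$ and $w$ with one which differs exactly at $w$, we get $g_u=g_w$.

Let $1\le k<d$. Since $\{1,\ldots,k\}$ is not a common initial segment, some ordering in $\cP$ reverses a pair $u\le k<w$. It also reverses each $z$ between $u$ and $w$ with one of these two vertices, so $g_u=g_z=g_w$. In particular $g_k=g_{k+1}$, which means $a_k=b_{k+1}$. This holds for all $\i$ and $k$. Now write a moment of $\bp$ as the product of the Dirichlet moments of the rows of $\p$. The rising factorials in the numerators at $k$ cancel those in the denominators at $k+1$. What remains is the moment of the Dirichlet distribution with parameters $a_d=a_d(\i)$, $\i\in\I$, whose sum is $b_1$.
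\end{proof}

For two orderings this is Corollary 6.5 of Massam and Weso\l owski (2016), and the orderings $(1,\ldots,d)$ and $(d,1,\ldots,d-1)$ give the theorem of Geiger and Heckerman (1997). Massam and Weso\l owski also report a related result, obtained by a Bayesian argument, in Ramamoorthi and Sangalli (2007). They derive characterizations of the hyper Dirichlet by combining their Theorem 6.1 with a description of the hyper parameters of the $\cP$-Dirichlet, which we do not revisit. For later characterizations of the same kind in other graphical models, see Danielewska et al. (2023) and Gyotoku et al. (2026).

\section{Conclusion}\label{concl}
The characterization of the $\cP$-Dirichlet comes down to two facts. If a vertex has two different parent sets, the relevance quotient of each of its rows depends only on the sample size. A non-degenerate row with this property is Dirichlet. The DAGs enter only through the factorization \eqref{fact}, which is why morality and decomposability play no role.

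\vspace{8mm}
\small
{\bf References}
\begin{enumerate}
\item {\sc Bobecka, K., Weso\l owski, J.}, Moments approach to characterizations of Dirichlet tables through neutralities. {\em Publ. Math. Debrecen} {\bf 74} (2009), 321-339.

\item {\sc Brizzi, M.}, Il ruolo del quoziente di rilevanza nelle inferenze lambda-predittive. {\em Statistica} {\bf 58} (1998), 629-639.

\item {\sc Costantini, D.}, The relevance quotient. {\em Erkenntnis} {\bf 14} (1979), 149-157.

\item {\sc Danielewska, I., Ko\l odziejek, B., Weso\l owski, J., Zeng, X.}, Graphical negative multinomial and multinomial models with Dirichlet-type priors. arXiv:2301.06058 (2023).

\item {\sc Garibaldi, U., Scalas, E.}, {\em Finitary Probabilistic Methods in Econophysics}. Cambridge Univ. Press, Cambridge, 2010.

\item {\sc Geiger, D., Heckerman, D.}, A characterization of the Dirichlet distribution through global and local parameter independence. {\em Ann. Statist.} {\bf 25} (1997), 1344-1369.

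\item {\sc Gyotoku, Y., Sasada, M., Weso\l owski, J.}, Independence properties for tree beta models. arXiv:2609.15199 (2026).

\item {\sc Lauritzen, S.L.}, {\em Graphical Models}. Oxford Univ. Press, Oxford, 1996.

\item {\sc Lo, A.Y.}, A characterization of the Dirichlet process. {\em Statist. Probab. Lett.} {\bf 12} (1991), 185-187.

\item {\sc Massam, H., Weso\l owski, J.}, A new prior for discrete DAG models with a restricted set of directions. {\em Ann. Statist.} {\bf 44} (2016), 1010-1037. Our numbering and our account of the proof follow the preprint arXiv:1412.0972 (2014).

\item {\sc Ramamoorthi, R.V., Sangalli, L.M.}, On a characterization of the Dirichlet distribution. In: {\em Bayesian Statistics and Its Applications} (S.K. Upadhyay, U. Singh, D.K. Dey, eds.), Anamaya, New Delhi, 2007, 385-397.

\item {\sc Sakowicz, A., Weso\l owski, J.}, Dirichlet distribution through neutralities with respect to two partitions. {\em J. Multivar. Anal.} {\bf 129} (2014), 1-15.

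\item {\sc Spiegelhalter, D., Lauritzen, S.}, Sequential updating of conditional probabilities on directed graphical structures. {\em Networks} {\bf 20} (1990), 579-605.

\item {\sc Zabell, S.L.}, W. E. Johnson's ``sufficientness'' postulate. {\em Ann. Statist.} {\bf 10} (1982), 1090-1099.
\end{enumerate}
\normalsize

\section{Appendix}\label{app}
\subsection{Proof of Theorem \ref{main}}\label{proof}
\begin{proof}
Fix $s\in\I_{V\setminus\{v\}}$, and write $(s,l)$ for the cell which extends $s$ by the value $l$ at $v$. For $\p\in\cP$, let $\xi^{\p}=(\theta_v^{\p}(s,l),\,l\in\I_v)$ be the row at $v$ selected by $s$. Every row at $v$ arises in this way, so it is enough to show that each $\xi^{\p}$ is Dirichlet.

For $x\in\N^{\I_v}$, let $Q_x$ be the quotient $Q$ after reweighting by
$$
L_x=\prod_{l\in\I_v}\bp(s,l)^{x_l}.
$$
Note that $Q_x$ does not refer to any DAG. Below, $l$ and $m$ are distinct elements of $\I_v$, and we call a function of $(x,l,m)$ {\em invariant} if it depends on $|x|$ only.

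\vspace{2mm}\noindent
{\bf (a)} Let $\p\in\cP$ and $t\in\I_{V\setminus\{v\}}$. By \eqref{fact}, $L_x$ is a product of functions of single rows of $\p$. By (A), these rows remain independent after reweighting, and (B) gives
$$
Q_x\big(\bp(s,l),\bp(t,m)\big)=\prod_{u\in V}Q_x\big(\theta^{\p}_u(s,l),\theta^{\p}_u(t,m)\big).
$$
We look at each factor.
\begin{itemize}
\item If $u$ is a child of $v$, the two entries lie in different rows, since $l\ne m$. The factor is $1$.
\item If $u\ne v$ is not a child of $v$, the two entries do not depend on $l$ or $m$; call them $\theta^{\p}_u(s)$ and $\theta^{\p}_u(t)$. The rows at $u$ are reweighted by $\theta^{\p}_u(s)^{|x|}$, so the factor is invariant.
\item If $u=v$, the factor is $Q_x(\xi^{\p}_l,\xi^{\p}_m)$ when $t_{\p_v}=s_{\p_v}$. Otherwise the two entries lie in different rows and the factor is $1$.
\end{itemize}
Thus, with a positive invariant factor $c$ which may depend on $\p$, $s$ and $t$,
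\begin{equation}\label{key}
Q_x\big(\bp(s,l),\bp(t,m)\big)=c(|x|)\cdot
\begin{cases}
Q_x(\xi^{\p}_l,\xi^{\p}_m), & \text{if } t_{\p_v}=s_{\p_v},\\
1, & \text{otherwise.}
\end{cases}
\end{equation}

\vspace{2mm}\noindent
{\bf (b)} Since $\cP$ separates $v$, there are $\p',\p''\in\cP$ and a vertex $w\in\p''_v\setminus\p'_v$. Take $t$ which differs from $s$ exactly at $w$. By \eqref{key} for $\p''$, the left-hand side of \eqref{key} is invariant. By \eqref{key} for $\p'$, so is $Q_x(\xi^{\p'}_l,\xi^{\p'}_m)$.

Now take $t=s$. Then \eqref{key} shows that the quotients $Q_x(\xi^{\p}_l,\xi^{\p}_m)$, $\p\in\cP$, agree up to invariant factors. One of them is invariant, so all of them are. Finally, by (A), reweighting by $L_x$ reweights the law of $\xi^{\p}$ by $(\xi^{\p})^x$. Lemma \ref{urn} below therefore applies, and $\xi^{\p}$ is Dirichlet.
\end{proof}

\subsection{An auxiliary result on P\'olya's urn}
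\begin{lemma}\label{urn}
Let $\xi=(\xi_l,\,l\in J)$ be a non-degenerate random probability vector with positive components. Let $\E_x$ and $Q_x$ denote $\E$ and $Q$ after reweighting by $\xi^x$. If there are numbers $\kappa_0,\kappa_1,\ldots$ such that $Q_x(\xi_l,\xi_m)=\kappa_{|x|}$ for all $x\in\N^J$ and all $l\ne m$, then $\xi$ has a Dirichlet distribution.
\end{lemma}

\begin{proof}
Put $\pi(x)=\E_x\,\xi$, so that $\pi_l(x)=\E\,\xi^{x+e_l}/\E\,\xi^x$, and let $n=|x|$. For $l\ne m$ the hypothesis reads
$$
\pi_l(x+e_m)=\frac{\E_x\,\xi_l\xi_m}{\E_x\,\xi_m}=\kappa_n\,\pi_l(x).
$$
Since $\pi(x+e_m)$ and $\pi(x)$ both sum to one,
\begin{equation}\label{step}
\pi(x+e_m)=\kappa_n\,\pi(x)+(1-\kappa_n)\,e_m .
\end{equation}
Applying this twice, with $l\ne m$, we get
$$
\pi(x+e_m+e_l)=\kappa_{n+1}\kappa_n\,\pi(x)+\kappa_{n+1}(1-\kappa_n)\,e_m+(1-\kappa_{n+1})\,e_l .
$$
The left-hand side is symmetric in $l$ and $m$, so the coefficients of $e_m$ and $e_l$ are equal. That is, $\kappa_{n+1}=1/(2-\kappa_n)$.

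Choose $m$ such that $\xi_m$ is not constant. Then $\pi_m(e_m)=\E\,\xi_m^2/\E\,\xi_m>\pi_m(0)$, and \eqref{step} gives $\kappa_0<1$. As $\kappa_0>0$, we can write $\kappa_0=\alpha/(\alpha+1)$ with $\alpha>0$, and the recursion yields $\kappa_n=(\alpha+n)/(\alpha+n+1)$. Now \eqref{step} becomes
$$
(\alpha+n+1)\,\pi(x+e_m)=(\alpha+n)\,\pi(x)+e_m .
$$
By induction on $|x|$, $(\alpha+|x|)\,\pi(x)=a+x$, where $a=\alpha\,\pi(0)$ has positive components and $|a|=\alpha$. This is \eqref{dir}.
\end{proof}

As noted in the introduction, Lemma \ref{urn} is in substance Costantini's. It is also close to Johnson's sufficientness postulate, see Zabell (1982), and to the characterization of the Dirichlet process by linear prediction in Lo (1991).

\end{document}
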